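\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximating Every Eigenvector via Interacting Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low eigenvectors of a graph Laplacian are the input to spectral clustering and embedding. Doshi and Eun approximated the second one by interacting random walks, in the limit of infinitely many walkers, and left the higher ones open. We give an interacting random walk process that approximates the first $k$ eigenvectors of any finite reversible Markov chain, for any $k$, with an explicit number of walkers. Each walker carries $k$ numbers, walkers that meet average their numbers, and the result is orthonormalized once at the end. For fixed accuracy and up to logarithmic factors, it suffices to use $R_k=\max_x\sum_j\varphi_j(x)^2\lambda_k/(\lambda_k+\lambda_j)$ walkers, and their total number of steps is at most of the order of the hitting time. On every vertex-transitive graph, any protocol that learns only from the meetings of independent walkers needs $\Omega(R_k)$ of them. Relocation removes this barrier: on a torus with $N$ nodes in dimension $D\ge3$, it lowers the number of walkers from order $k^{2/D}N^{1-2/D}$ to $k\operatorname{polylog}N$. The main step is a quantitative fluid limit on arbitrary graphs: the product of the averaging matrices is close in operator norm to the heat kernel sampled at the walkers, even when almost all nodes are empty.
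\end{abstract}

\section{Introduction}

The eigenvectors belonging to the $k$ smallest eigenvalues of a graph Laplacian embed the graph in $\R^k$. This embedding is the basis of spectral clustering \cite{Lux}, and it describes the slow modes of the associated random walk \cite{AF}. The first eigenvector gives the stationary distribution, which Markov chain Monte Carlo estimates by simply walking on the graph. The second, the Fiedler vector, gives a bi-partition. The standard method for finding $k$ clusters uses all $k$.

Several kinds of algorithms compute these vectors without storing the graph in one place. Decentralized orthogonal iteration \cite{KM} and gossip methods \cite{Bec,MMM} put a processor at every node. Spectral clustering oracles \cite{Gluch,KKW,Shen} count collisions of random walks, and their guarantees are for graphs that split into well-separated expanders. In quantum chemistry, excited states are computed by repeatedly orthogonalizing populations of signed walkers or randomly sparsified vectors \cite{Blunt,Greene}. The recent particle estimators of \cite{CDG} come with non-asymptotic bounds, and find eigenvectors within the span of test functions supplied by the user.

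Closest to this paper is the work of Doshi and Eun \cite{DE}. In their process two populations of random walkers kill each other on contact, and a killed walker relocates to another of its own type. The difference of the two densities follows, in the fluid limit, a flow whose stable direction is the Fiedler vector. A related annihilating--branching system was studied by Burdzy and Quastel \cite{BQ}. Doshi and Eun point to higher eigenvectors as the next goal for such methods. Their analysis also leaves open how many walkers are needed: their bound deteriorates with the size of the graph and exponentially with time, while their simulations succeed with far fewer walkers than nodes.

In this paper we answer both questions, using a different interaction. We run $n$ independent walkers, each carrying a vector in $\R^k$. Walkers at the same node replace their vectors by the average. Nodes play no part in the dynamics, and there is no interaction strength to tune. The results are as follows, where $R_k$ is the effective dimension defined in \eqref{eq:Rk} and $\thit$ is the maximal expected hitting time.
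\begin{itemize}
\item On every finite reversible chain and for every $k$, $\widetilde O(R_k)$ walkers taking $\widetilde O(\thit)$ steps in total recover the first $k$ eigenvectors and eigenvalues (Theorem~\ref{thm:main}). Here $\widetilde O$ hides powers of $\log n$ and of the accuracy parameters. No eigenvalue gap, degree bound or delocalization is assumed. Eigenvalues closer than the chosen resolution are treated as one cluster.
\item On every vertex-transitive chain and for every $k$, $\Omega(R_k)$ independent walkers are necessary, whatever computation is applied to their meetings (Theorem~\ref{thm:lower}).
\item If a walker may jump to another walker, as in \cite{DE}, then $R_k$ can be replaced by a local count of the eigenvalues up to a logarithmic multiple of $\lambda_k$ (Theorem~\ref{thm:reloc}). For fixed $k$ on tori of dimension at least three, this is an exponential saving.
\end{itemize}

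Averaging among mobile agents has been studied as a way to reach consensus \cite{SD}. When the values sit on the nodes, averaging is known to follow the heat flow in the mean \cite{AL} and to concentrate around it on tori \cite{Sau}. Our setting is harder because meetings can be rare and the averaging matrices are strongly dependent. We also need to control all initial conditions at once. To do so we write averaging as the mean of a random relabeling of walkers that meet. Switching paths at a meeting is a classical device \cite{KMcG}. The new observation is that the Laplacian of the meetings is an exact control variate for this relabeling. Subtracting it reduces the interacting process to random matrices built from \emph{independent} paths.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:process} constructs the process and gives its limit, and Section~\ref{sec:eig} deduces convergence to the eigenvectors. Section~\ref{sec:lower} proves the lower bound, Section~\ref{sec:reloc} treats relocation, and Section~\ref{sec:conc} concludes. The longer estimates are in the appendices.

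\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}
Let $P$ be an irreducible Markov kernel on a set $\cN$ of $N$ nodes, reversible with respect to $\pi$, and let $L=I-P$. We assume that the eigenvalues of $L$ satisfy
\[
0=\lambda_1<\lambda_2\le\dots\le\lambda_N\le 1/2,\qquad\text{and write } \mu_j=1-\lambda_j .
\]
This loses no generality. Any reversible rate matrix $Q$ has the same eigenvectors as $P=I+Q/(4\max_x|Q_{xx}|)$. In particular the combinatorial and random walk Laplacians are covered, and so is the normalized Laplacian after rescaling the entries. Note that $4^{-\lambda_j}\le\mu_j\le e^{-\lambda_j}$.

Let $\varphi_j$ be corresponding eigenfunctions, orthonormal in $L^2(\pi)$. The left eigenvectors are $v_j=\pi\varphi_j$, and the heat kernel is
\[
h_t(x,y)=P^t(x,y)/\pi(y)=\sum_j\mu_j^t\varphi_j(x)\varphi_j(y).
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$, and $\|\cdot\|$ for the operator norm. For a random matrix or scalar, $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. By Markov's inequality, $\|Z\|\le e\|Z\|_p$ with probability at least $1-e^{-p}$. The letters $C,c$ denote positive universal constants, and always $n\ge3$ outside Section~\ref{sec:lower}.

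\subsection{The effective dimension}
For real $s>0$ and $2\le k\le N$ define
\begin{equation}\label{eq:Rk}
r(s)=\max_{x\in\cN}\sum_j\frac{\varphi_j(x)^2}{1+s\lambda_j},\qquad R_k=r(1/\lambda_k).
\end{equation}
The analogous quantity governs column sampling for kernel matrices \cite{Bach}. The sum $\sum_{j\ge2}\varphi_j(x)^2/\lambda_j$ is the mean hitting time of $x$ from $\pi$ \cite{AF}. Averaging over $x$ gives $\thit\ge1/\lambda_2$, and so
\[
k/2\le R_k\le 1+\lambda_k\thit\le2\lambda_k\thit .
\]
If $P$ is vertex-transitive, then $r(s)=\sum_j(1+s\lambda_j)^{-1}$. On a torus of fixed dimension $D$ we have $\lambda_j\asymp(j/N)^{2/D}$ for $j\ge2$. Hence $R_k$ has order $k$ for $D=1$, order $k\log(eN/k)$ for $D=2$, and order $k^{2/D}N^{1-2/D}$ for $D\ge3$.

The following facts are immediate from the definition and the Cauchy--Schwarz inequality:
\begin{gather}
1\le r(s')\le r(s)\le (s'/s)\,r(s')\qquad(s\le s'),\label{eq:mono}\\
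f(x)^2\le r(s)\big(\|f\|_\pi^2+s\langle f,Lf\rangle_\pi\big),\qquad 1/\pi(x)\le(1+s)r(s),\label{eq:point}\\
\sum_{j:\,t\lambda_j>z}\mu_j^t\varphi_j(x)^2\le(1+z)e^{-z}r(t)\qquad(z\ge0).\label{eq:tail}
\end{gather}
For $\sigma>0$ let $\Phi^\sigma(x)$ be the vector of those $\varphi_j(x)$ with $\sigma\lambda_j\le1$, and let $D_\sigma$ be the diagonal matrix of the corresponding $\mu_j$. Then $|\Phi^\sigma(x)|^2\le2r(\sigma)$. Averaging over $x$ shows that $\Phi^\sigma$ has at most $2r(\sigma)$ coordinates.

\subsection{Moment inequalities}
We use two standard inequalities. Rosenthal's inequality \cite[Chapter 15]{BLM} states that independent centered real variables satisfy, for $p\ge2$,
\[
\Big\|\sum_a\xi_a\Big\|_p\le C\sqrt p\,\Big(\sum_a\E\xi_a^2\Big)^{1/2}+Cp\,\big\|\max_a|\xi_a|\big\|_p .
\]
The matrix Khintchine inequality \cite{LPP,Tropp} states that fixed matrices $Z_a$ with at most $n$ rows and columns, and independent uniform signs $\epsilon_a$, satisfy, for $p\ge2+\log n$,
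\begin{equation}\label{eq:khin}
\Big\|\sum_a\epsilon_aZ_a\Big\|_p\le C\sqrt p\,\max\Big(\Big\|\sum_aZ_aZ_a^T\Big\|,\Big\|\sum_aZ_a^TZ_a\Big\|\Big)^{1/2}.
\end{equation}
The next lemma is a form of Rudelson's inequality \cite{Rud}.

\begin{lemma}\label{lem:rud}
Let $(y_a,z_a)$, $a\le n$, be independent pairs of bounded random vectors of any dimensions. Let $V,W$ have rows $y_a^T,z_a^T$, and put $\alpha=\max_a|y_a|$ and $\beta=\max_a|z_a|$. For $p\ge2+\log n$ and $1\le q\le p$,
\begin{itemize}
\item[(i)] $\|V^TW-\E V^TW\|_q\le C\sqrt p\,\big\|\,\alpha\|W\|+\beta\|V\|\,\big\|_q$;
\item[(ii)] $\|V\|_p\le\|\E V^TV\|^{1/2}+C\sqrt p\,\|\alpha\|_p$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), symmetrize and apply \eqref{eq:khin} to $Z_a=y_az_a^T$. These act between two spans of dimension at most $n$. For (ii), take $W=V$ and $q=p/2$. Cauchy--Schwarz gives $\|V\|_p^2\le\|\E V^TV\|+C\sqrt p\|\alpha\|_p\|V\|_p$, and we solve for $\|V\|_p$.
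\end{proof}

\section{A multi-walk averaging process and its limit}\label{sec:process}

\subsection{The interacting process}
Let $X_1,\dots,X_n$ be independent chains with kernel $P$, each started from $\pi$. Each walker starts with an independent standard Gaussian vector in $\R^k$. These vectors are the rows of an $n\times k$ matrix $G$. There is one rule:
\begin{quote}
\emph{At each time, the walkers at each node replace their vectors by their average.}
\end{quote}
At time $i$ the rule applies the orthogonal projection $A_i$ of $\R^n$ onto the vectors that are constant on each group of co-located walkers. Put
\[
M_{i,j}=A_jA_{j-1}\cdots A_i\qquad(i\le j).
\]
These matrices are contractions, and $M_{j,l}M_{i,j}=M_{i,l}$ because $A_j^2=A_j$. At time $T$ the walkers hold the rows of $M_{0,T}G$.

Two further matrices are needed for the analysis. Let $U_i^\sigma$ have rows $\Phi^\sigma(X_a(i))^T/\sqrt n$. It samples the low eigenfunctions at the walkers, and
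\[
\E\,(U_i^\sigma)^TU_i^\sigma=I,\qquad A_iU_i^\sigma=U_i^\sigma,\qquad \|U_i^\sigma\|\le\sqrt{2r(\sigma)}.
\]
The collision matrix $K_i$ has zero diagonal and entries
\[
[K_i]_{ab}=\frac{1\{X_a(i)=X_b(i)\}}{n\,\pi(X_a(i))}\qquad(a\ne b).
\]
Its Laplacian $\cL_i=\diag(K_i\one)-K_i$ joins only co-located walkers, so $\cL_iA_i=0$.

\subsection{A closely related system of independent walks}
Given $X$, choose independent permutation matrices $\Pi_0,\Pi_1,\dots$, with $\Pi_i$ uniform among the permutations that preserve each co-located group at time $i$. Then $\E[\Pi_i\mid X]=A_i$. Put $\Gamma_i=\Pi_i\cdots\Pi_0$, and define $\gamma_i(b)$ by $\Gamma_ie_b=e_{\gamma_i(b)}$.

One may think of a token $b$ that starts on walker $b$, with tokens shuffled at every meeting. Its position is $Y_b(i)=X_{\gamma_i(b)}(i)$. We write $U_i^\sigma(Y)$ and $\cL_i(Y)$ for the matrices built from $Y$ in place of $X$. Thus
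\begin{equation}\label{eq:conj}
U_i^\sigma(Y)=\Gamma_i^TU_i^\sigma,\qquad \cL_i(Y)=\Gamma_i^T\cL_i\Gamma_i .
\end{equation}

\begin{lemma}\label{lem:relabel}
The system $Y$ has the same law as $X$, and $Y(0)=X(0)$. For every integer $s\ge1$, with $U_i=U_i^\sigma$,
\begin{equation}\label{eq:cv}
M_{0,s-1}-\frac1s\sum_{i=0}^{s-1}M_{i,s-1}U_iU_i^TM_{0,i}=\E\big[\Gamma_{s-1}Z(Y)\mid X\big],
\end{equation}
where $Z=I-\frac1s\sum_{i=0}^{s-1}(\cL_i+U_iU_i^T)$.
\end{lemma}
\begin{proof}
Shuffling does not change the node of a token. So $Y(0)=X(0)$ and $Y_b(i+1)=X_{\gamma_i(b)}(i+1)$. Given the walks and shuffles up to time $i$, the tokens sit on distinct walkers and therefore take independent $P$-steps. This identifies the law of $Y$.

By \eqref{eq:conj}, $\Gamma_{s-1}\cL_i(Y)=\Pi_{s-1}\cdots\Pi_{i+1}\cL_i\Pi_i\cdots\Pi_0$. Its conditional mean is $A_{s-1}\cdots A_{i+1}\cL_iA_i\cdots A_0=0$. In the same way, $\Gamma_{s-1}U_i(Y)U_i(Y)^T$ has conditional mean $M_{i,s-1}U_iU_i^TM_{0,i}$, and $\Gamma_{s-1}$ has conditional mean $M_{0,s-1}$.
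\end{proof}

By Jensen's inequality, the left side of \eqref{eq:cv} has $\|\cdot\|_p$ norm at most $\|Z\|_p$. The matrix $Z$ involves only independent paths, and we can estimate it directly.

\begin{proposition}[Proof in Appendix~\ref{app:coll}]\label{prop:coll}
Let $s\ge1$ be an integer, $\sigma=s/100$, $p\ge2+\log n$, and $\chi=\sqrt{p\,r(s)/n}+p^2r(s)/n$. Then
\[
\Big\|\max_a\Big|\frac1s\sum_{i=0}^{s-1}[K_i\one]_a-1\Big|\Big\|_p\le C\chi,\qquad \|Z\|_p\le\frac2{25}+C\chi .
\]
\end{proposition}

For the rest of this section let $p=\lceil100\log n\rceil$. Call $s$ \emph{admissible} if $n\ge C_0p^2r(s)$, where the constant $C_0\ge200$ is so large that this implies $\|Z\|_p\le1/6$. The next result says that averaging damps every vector whose low modes remain small.

\begin{proposition}\label{prop:damp}
Let $\tau\ge0$ be an integer for which $s=1+\lfloor\tau/p\rfloor$ is admissible, and let $\sigma=s/100$. There are deterministic $c_i\ge0$ with $\sum_ic_i\le2$ such that, with probability at least $1-pe^{-p}$, all matrices $\Xi$ with $n$ rows satisfy
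\[
\|M_{0,\tau}\Xi\|\le2^{-p}\|\Xi\|+\sum_{i=0}^{\tau}c_i\,\|U_i^\sigma\|\,\|(U_i^\sigma)^TM_{0,i}\Xi\| .
\]
\end{proposition}
\begin{proof}
The windows $I_l=\{(l-1)(s-1),\dots,l(s-1)\}$, $1\le l\le p$, lie in $[0,\tau]$. With the stated probability, the left side of \eqref{eq:cv}, shifted to each window, has norm at most $e/6<1/2$. Put $\Xi_0=\Xi$ and $\Xi_l=M_{0,l(s-1)}\Xi$. Then
\[
\|\Xi_l\|\le\tfrac12\|\Xi_{l-1}\|+\frac1s\sum_{i\in I_l}\|U_i^\sigma\|\,\|(U_i^\sigma)^TM_{0,i}\Xi\| .
\]
Iterate, and use $\|M_{0,\tau}\Xi\|\le\|\Xi_p\|$.
\end{proof}

\subsection{From the stochastic process to the heat kernel}
We can now state the limit theorem. The chain enters its error bound only through $r(t)$.

\begin{theorem}[Proof in Appendix~\ref{app:heat}]\label{thm:heat}
There is a universal $C$ with the following property. Let $t\ge1$ be an integer, and suppose that $\eta=C\sqrt{r(t)\log^5n/n}$ is at most $1$. With probability at least $1-n^{-10}$,
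\begin{equation}\label{eq:heat}
\Big\|M_{0,t}-\frac1n\big[h_t(X_a(t),X_b(0))\big]_{a,b\le n}\Big\|\le\eta .
\end{equation}
On the same event, with $\theta=(1+\lfloor t/p\rfloor)/100$ and $U_i=U_i^\theta$,
\begin{equation}\label{eq:lowrank}
\|M_{0,t}-U_tD_\theta^tU_0^T\|\le\eta,\qquad \|U_i^TU_i-I\|\le\eta\quad(i=0,t).
\end{equation}
Moreover, $\sum_{j:\,\theta\lambda_j>1}\mu_j^t\varphi_j(x)^2\le n^{-2}$ for every $x$.
\end{theorem}

\section{Convergence to the first $k$ eigenvectors}\label{sec:eig}

\subsection{The main result}
At time $T$, apply Gram--Schmidt to the columns of $M_{0,T}G$. Let $w_1,\dots,w_k\in\R^n$ be the resulting orthonormal vectors, and let $b_j$ be the length of the $j$th vector just before it is normalized. This is the only global operation. It requires summing one $k\times k$ Gram matrix over the walkers and returning it to them.

Our target is $u_j=\big(\varphi_j(X_a(T))/\sqrt n\big)_{a\le n}$, the $j$th eigenfunction read at the current positions.

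\begin{theorem}\label{thm:main}
Let $2\le k\le N$ and $\eps\in(0,1)$. Let $T$ be a power of two, and put $\delta=10\log n/(\lambda_kT)$. Suppose that
\[
\delta\le1\qquad\text{and}\qquad n\ge C\,\frac{R_k\log^7n}{\eps^2\delta^2}.
\]
With probability at least $1-n^{-4}$, the following hold for all $j\le k$.
\begin{itemize}
\item[(i)] There is $f_j$ in $\cE_j=\operatorname{span}\{\varphi_l:|\lambda_l-\lambda_j|\le\delta\lambda_k\}$ with $\|f_j\|_\pi=1$ and
\[
\frac1n\sum_{a=1}^n\big(\sqrt n\,w_j(a)-f_j(X_a(T))\big)^2\le\eps^2 .
\]
\item[(ii)] If $j=N$ or $\lambda_{j+1}-\lambda_j>\delta\lambda_k$, then $\big\|\sum_{l\le j}w_lw_l^T-\sum_{l\le j}u_lu_l^T\big\|\le\eps$.
\item[(iii)] $|1-b_j^{1/T}-\lambda_j|\le2\delta\lambda_k$.
\end{itemize}
\end{theorem}

If $\lambda_j$ is simple and no other eigenvalue lies within $\delta\lambda_k$ of it, then $f_j=\pm\varphi_j$. The running time $T$ is set by $\lambda_k$ and can be far below the mixing time. For the least allowed $n$, the total number of steps is
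\[
nT=O\big(\thit\,\eps^{-2}\delta^{-3}\log^8n\big).
\]
On tori of fixed dimension $D\ge2$ this is nearly linear in $N$.

\subsection{Analysis of the perturbed linear flow}
Theorem~\ref{thm:heat} turns the process into a perturbed subspace iteration. We analyze it with the classical graph transform. The perturbations are independent of $G$, so a bound on their norms is all we need.

\begin{lemma}\label{lem:flow}
Let $\Lambda=\diag(d_1,\dots,d_n)$ with $1\ge d_1\ge\dots\ge d_n\ge0$, $k\le n$ and $d_k\ge4^{-8}$. Let $F=(\Lambda+E_m)\cdots(\Lambda+E_1)$ be deterministic, with $\|E_i\|\le\eta$. Suppose $n\ge C$, $m\ge\log n$ and $\eta m\le c$. Let $w_j,b_j$ come from Gram--Schmidt applied to $FG$. With probability at least $1-n^{-4}/2$, for all $j\le k$:
\begin{itemize}
\item[(a)] every unit vector in $\operatorname{span}(w_1,\dots,w_j)$ has norm at most $C(\eta m+n^{-3})$ on the coordinates $l$ with $d_l^m<n^{-10}d_j^m$;
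\item[(b)] $w_j$ has norm at most $C(\eta m+n^{-3})$ on the coordinates $l$ with $d_l^m>n^{10}d_j^m$;
\item[(c)] $n^{-9}\le b_j/d_j^m\le n^9$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $q$ with $d_q\ge4^{-8}e^{-10}$. Write vectors as $(x,y)\in\R^q\times\R^{n-q}$, and split $B=\Lambda+E_i$ into the corresponding blocks. Set $S_0=0$ and
\[
S_i=(B_{21}+B_{22}S_{i-1})(B_{11}+B_{12}S_{i-1})^{-1}.
\]
While $\|S_{i-1}\|\le1$, the inverted matrix has least singular value at least $d_q-2\eta$, and
\[
\|S_i\|\le\frac{d_q\|S_{i-1}\|+2\eta}{d_q-2\eta}\le\|S_{i-1}\|+C\eta .
\]
Thus $\|S_i\|\le C\eta m\le1$ throughout. If $(x',y')=B(x,y)$, direct substitution gives
\[
y'-S_ix'=(B_{22}-S_iB_{12})(y-S_{i-1}x).
\]
With $S=S_m$ we conclude that
\begin{align}
F(x,0)&=(x',Sx'),&&\text{with } |x'|\ge(d_q-2\eta)^m|x|\ge\tfrac12d_q^m|x|,\label{eq:top}\\
Fv&=(x',y'),&&\text{with } |y'-Sx'|\le(d_{q+1}+2\eta)^m|v|\ \text{ for every }v.\label{eq:bottom}
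\end{align}
Taking $q=j$ in \eqref{eq:top} and $q=j-1$ in \eqref{eq:bottom} shows that the $j$th singular value of $F$ lies in $[d_j^m/2,\,2d_j^m]$ for $j\le k$. (For $j=1$ the upper bound is immediate.)

Let $V_j$ consist of the top $j$ right singular vectors of $F$, and $G_j$ of the first $j$ columns of $G$. The matrix $V_j^TG_j$ is a $j\times j$ standard Gaussian matrix. Its least singular value is below $z$ with probability at most $C\sqrt j\,z$ \cite{SST}. So, with the stated probability, all these least singular values are at least $n^{-6}$, and $\|G\|\le n$. We claim that then
\begin{equation}\label{eq:two}
|FG_jz|\ge\tfrac12n^{-6}d_j^m|z|,\qquad |w_j^TFv|\le4n^7d_j^m|v|\qquad\text{for all }z,v.
\end{equation}
The first bound is immediate. For the second, choose $z$ with $V_{j-1}^T(v-G_{j-1}z)=0$. Then $|v-G_{j-1}z|\le2n^7|v|$, the matrix $F$ multiplies the length of this vector by at most $2d_j^m$, and $w_j\perp FG_{j-1}z$.

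Part (c) follows from \eqref{eq:two}. For (a), let $q$ be the last index with $d_q\ge d_*=n^{-10/m}d_j$, and note that $d_*\ge4^{-8}e^{-10}$. A unit vector $(x,y)$ in the span equals $Fv$ with $|v|\le2n^7d_j^{-m}$. By \eqref{eq:bottom}, $|y-Sx|\le2d_*^m|v|\le4n^{-3}$, which proves (a).

For (b), let $q$ be the last index with $d_q^m>n^{10}d_j^m$, if there is one, and write $w_j=(x,y)$. By \eqref{eq:top}, $(x,Sx)=Fv$ for some $v$ with $|v|\le2d_q^{-m}|x|$. Then \eqref{eq:two} gives $|x|^2-\|S\||x|\le8n^{-3}|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the power of two in $[1/\lambda_k,2/\lambda_k)$, and let $m=T/t$. Then $m$ is an integer with $5\log n/\delta\le m\le10\log n/\delta$, and $r(t)\le R_k$. Apply Theorem~\ref{thm:heat} to each of the $m$ blocks of length $t$. If the constant in the hypothesis is large, then $m\le n$ and $\eta m+n^{-3}$ is as small a multiple of $\eps$ as we wish. With probability at least $1-n^{-9}$, \eqref{eq:lowrank} holds for every block.

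By polar decomposition, $U_{it}$ is within $\eta$ of the first columns of an orthogonal $n\times n$ matrix $O_i$. Let $\Lambda$ be $D_\theta^t$ padded with zeros. Then
\[
O_i^TM_{(i-1)t,\,it}\,O_{i-1}=\Lambda+E_i,\qquad\|E_i\|\le C\eta,
\]
and hence $M_{0,T}G=O_mF\,O_0^TG$. Given the walks, $O_0^TG$ is standard Gaussian. Also $\theta\lambda_k\le1$, so $d_k=\mu_k^t\ge4^{-2}$. Thus Lemma~\ref{lem:flow} applies.

Whenever $\lambda_l-\lambda_{l'}>\delta\lambda_k$ we have $(\mu_l/\mu_{l'})^T<e^{-T\delta\lambda_k}=n^{-10}$. So (a) and (b) show that $w_j$ is within $C(\eta m+n^{-3})$ of $U_Tz$, for a unit vector $z$ supported on the indices that define $\cE_j$. This is (i). Under the hypothesis of (ii), part (a) covers all coordinates $l>j$. Two subspaces of dimension $j$ are then at angle at most $C(\eta m+n^{-3})$, which gives (ii). Finally, (c) gives $|\log(b_j^{1/T}/\mu_j)|\le0.9\,\delta\lambda_k$, and (iii) follows.
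\end{proof}

\subsection{From the walkers back to the nodes}
As in \cite{DE}, a signed occupation measure gives an estimate on the whole graph. Freeze the values $w_j(a)$ at time $T$ and let the walkers continue. Choose an integer $s$ with $1\le s\lambda_k\le4$; part (iii) supplies one when $\delta\le1/10$. Set
\[
\hat v_j(x)=\frac1{s\sqrt n}\sum_{i=s}^{2s-1}\sum_{a=1}^nw_j(a)\,1\{X_a(T+i)=x\}.
\]

\begin{corollary}\label{cor:nodes}
Under the hypotheses of Theorem~\ref{thm:main}, the angle in $L^2(\pi)$ satisfies
\[
\E\sin^2\angle(\hat v_j/\pi,\,\cE_j)\le C\eps^2\qquad(j\le k).
\]
Here the sine is taken to be $1$ if the estimate is zero or undefined. In particular, if $\cE_j$ is one-dimensional, then $\hat v_j$ approximates the direction of $v_j$.
\end{corollary}
\begin{proof}
Condition on the process up to time $T$, on the good event of the preceding proof. The mean of $\hat v_j/\pi$ is $\sum_lg_l\,(u_l^Tw_j)\varphi_l$, where $g_l=s^{-1}\sum_{i=s}^{2s-1}\mu_l^i$. Since $g_l^2\le\mu_l^t$, the last assertion of Theorem~\ref{thm:heat} bounds the norm of the terms with $\theta\lambda_l>1$ by $1/n$. For the other terms, $U_T^Tw_j$ is within $C\eps$ of the coefficient vector of $f_j$, and $g_l\ge4^{-16}$ on the support of that vector. So the mean is within $C\eps$ of an element of $\cE_j$ of norm at least $4^{-16}$.

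The walkers continue independently. The occupation density of one walker over $s$ times, relative to $\pi$, has expected squared norm at most $\frac2s\max_x\sum_{i<s}h_i(x,x)\le4r(s)$. The total variance of $\hat v_j/\pi$ is therefore at most $4R_k/n\le\eps^2$. The bad event contributes at most $n^{-4}$.
\end{proof}

\begin{remark}[Precision and dynamic graphs]
By \eqref{eq:two}, the least singular value of $M_{0,T}G$ is at least $n^{-O(1/\delta)}$. Averaging does not amplify rounding errors, so $O(\delta^{-1}\log n+\log T)$ bits per number suffice.

Suppose next that the kernel changes over time, independently of the walkers, while $\pi$ stays fixed. This is the case for the combinatorial Laplacian under edge updates. The positions then remain independent samples from $\pi$. If $G$ is redrawn every $T$ steps, Theorem~\ref{thm:main} applies to every period in which the kernel is constant, whatever happened before.
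\end{remark}

\section{The number of walkers is necessary}\label{sec:lower}

The \emph{meeting history} is the set of triples $(a,b,i)$ with $i\le T$ and $X_a(i)=X_b(i)$. The vectors $w_j$ depend only on this history and on $G$. We now show that no other use of the history does substantially better, even with unlimited time, memory and communication.

\begin{theorem}\label{thm:lower}
Let $P$ be vertex-transitive, let $k\ge2$, and let $\lambda_k$ have multiplicity $d$. Put $\Psi=\sum_{l:\,\lambda_l=\lambda_k}u_lu_l^T$. Let $\hat\Psi$ be any $n\times n$ orthogonal projection of rank $d$, computed from the meeting history and independent randomness. If $2\le n\le R_k/200$, then for every $T$,
\[
\E\|\hat\Psi-\Psi\|^2\ge1/16 .
\]
\end{theorem}

In comparison, suppose that the other eigenvalues are more than $\delta\lambda_k$ away from $\lambda_k$, and take $k$ to be the last index with this eigenvalue. Subtracting two projections in Theorem~\ref{thm:main}(ii) gives such a $\hat\Psi$ with mean square error $O(\eps^2)$. Thus, for fixed small $\eps$ and a fixed relative gap, the required number of walkers is $R_k$ up to a factor polylogarithmic in $R_k$.

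\begin{proof}
Extend the stationary walks to negative times, and let $s=\lceil1/\lambda_k\rceil$. Let $\beta$ be the probability that two given walkers meet during $s$ given consecutive times. Their expected number of meetings in $2s$ times is $2s/N$. After a first meeting at $x$, the expected number in the $s$ times beginning with that one is
\[
\sum_{i<s}P^{2i}(x,x)=\frac1N\sum_j\sum_{i<s}\mu_j^{2i}\ge\frac1N\sum_j\frac s{1+2s\lambda_j}=\frac{s\,r(2s)}N .
\]
Since $2s\le3/\lambda_k$, \eqref{eq:mono} gives $\beta\le2/r(2s)\le6/R_k$.

Let $g(x,y)=\sum_{l:\,\lambda_l=\lambda_k}\varphi_l(x)\varphi_l(y)$. By transitivity, $|g|\le d$ and $\sum_y\pi(y)g(x,y)^2=d$ for every $x$. The existence of $\hat\Psi$ forces $d\le n$.

Fix $a\ne b$. Let $X_a'$ agree with $X_a$ up to time $T-s$ and then continue independently. Put $\xi=g(X_a(T),X_b(T))$ and $\xi'=g(X_a'(T),X_b(T))$. Then
\[
\E(\xi-\xi')^2=2d(1-\mu_k^{2s})\ge1.7\,d .
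\]
Let $\mathcal B$ be the event that $X_a$ or $X_a'$ meets one of the other $n-1$ walkers during $(T-s,T]$. Meetings with $b$ contribute at most $2\beta d^2$ to $\E[\xi^2;\mathcal B]$. Meetings with any other given walker contribute at most $2\beta d$, as we see by integrating over $X_b$ first. Hence $\E[\xi^2;\mathcal B]\le4n\beta d$, and by symmetry
\[
\E[(\xi-\xi')^2;\mathcal B^c]\ge1.7\,d-16n\beta d\ge d .
\]
On $\mathcal B^c$, replacing $X_a$ by $X_a'$ changes neither the history nor $\hat\Psi$. The two systems have the same law, so $4\,\E(n\hat\Psi_{ab}-\xi)^2\ge d$. Since $\xi=n\Psi_{ab}$, summing over $a\ne b$ shows that the expected squared Frobenius norm of $\hat\Psi-\Psi$ is at least $d/8$. This matrix has rank at most $2d$, and the theorem follows.
\end{proof}

\section{Extension to walkers that relocate}\label{sec:reloc}

The lower bound holds because a walker drifts away from what it has learned before its next meeting. Relocation lets it return. The following variant adapts the repeated collision counting of clustering oracles \cite{Gluch,Shen} to arbitrary reversible chains. It requires knowing $\lambda_k$ within a constant factor, and knowing $\pi$ at a meeting point up to normalization.

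Park $n$ \emph{anchors} at independent samples $o_1,\dots,o_n$ from $\pi$, and pair each with a moving walker that carries a row of $G$. Fix an integer $t$ with $1\le t\lambda_k\le2$. In an \emph{excursion}, all moving walkers jump to their anchors and then take $2t-1$ steps. The collision matrix of the excursion is $t^{-1}\sum_{i=t}^{2t-1}K_i$. A \emph{phase} consists of $H$ excursions, and $\hat K$ denotes the average of their collision matrices.

At the end of each phase, the matrix of carried vectors is multiplied by $\hat K$. To do this, each walker only has to keep a weighted sum of the vectors of the walkers it meets. After $m$ phases we apply Gram--Schmidt.

\begin{theorem}[Proof in Appendix~\ref{app:reloc}]\label{thm:reloc}
Let $2\le k\le N$ and $\eps,\delta\in(0,1)$. Put $\ell=\log(nR_k)$ and
\[
J=\max_x\sum_{j:\,\lambda_j\le10\ell\lambda_k}\varphi_j(x)^2 .
\]
For a sufficiently large universal $C_1$, suppose that $n\ge C_1J\ell^3/(\eps\delta)^2$, and take
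\[
m=\lceil5\log n/\delta\rceil,\qquad H=\big\lceil C_1\ell^5(1+R_k/n)/(\eps\delta)^2\big\rceil .
\]
With probability at least $1-n^{-4}$, conclusions (i) and (ii) of Theorem~\ref{thm:main} hold with $o_a$ in place of $X_a(T)$. The total number of steps is $O\big((n+R_k)\lambda_k^{-1}\eps^{-2}\delta^{-3}\ell^6\big)$.
\end{theorem}

We always have $J\le20\ell R_k$. So for the least allowed $n$, the total number of steps is again at most $\thit$ times powers of $\ell$, $1/\eps$ and $1/\delta$. On a vertex-transitive graph, $J$ is the number of eigenvalues up to $10\ell\lambda_k$. On a torus of fixed dimension $D$ this is $O(k\ell^{D/2})$. For fixed $\eps$ and $\delta$, therefore, $k\operatorname{polylog}N$ walkers suffice. Without relocation, Theorem~\ref{thm:lower} requires order $k^{2/D}N^{1-2/D}$ when $D\ge3$.

\section{Concluding remarks}\label{sec:conc}

Interacting random walks can approximate every eigenvector of a reversible chain. Averaging at meetings is enough, and the number of walkers is governed by the effective dimension $R_k$. Our walkers carry real numbers where those of \cite{DE} carry only a type, and our theorems make no claim about that particular process. The lower bound concerns independent walkers on vertex-transitive chains. We do not know whether the count $J$ is optimal with relocation, and we have not optimized the powers of the logarithms.

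\appendix
\section{Proofs for Section~\ref{sec:process}}

\subsection{Proof of Proposition~\ref{prop:coll}}\label{app:coll}
Write $r=r(s)$, and let $\nu$ be the law of a stationary path at times $0,\dots,s-1$. For $\omega,\omega'\in\cN^s$ define
\[
\kappa(\omega,\omega')=\frac1s\sum_i\frac{1\{\omega_i=\omega_i'\}}{\pi(\omega_i)}=\frac1s\sum_i\sum_j\varphi_j(\omega_i)\varphi_j(\omega_i').
\]
Split $\kappa=\kappa^\lo+\kappa^\hi$ according to whether $\sigma\lambda_j\le1$ or not. Then $|\kappa^\lo|\le2r(\sigma)\le200r$, and
\begin{equation}\label{eq:entries}
Z_{ab}=\frac{\kappa^\hi(X_a,X_b)}n\quad(a\ne b),\qquad
Z_{aa}=1-\frac1n\sum_{b\ne a}\kappa(X_a,X_b)-\frac{\kappa^\lo(X_a,X_a)}n .
\end{equation}
In Steps 1 and 2, $\omega$ is fixed and $W$ is a path with law $\nu$. Clearly $\E\kappa(\omega,W)=1$.

\medskip\noindent\emph{Step 1: second moments.}
We have $\E\varphi_j(W_i)\varphi_{j'}(W_{i'})=1\{j=j'\}\mu_j^{|i-i'|}$. Bounding row sums, the $s\times s$ matrix $(\mu_j^{|i-i'|})$ has norm at most $\min(s,2/\lambda_j)\le3s/(1+s\lambda_j)$. Therefore
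\begin{equation}\label{eq:second}
\E\kappa^\hi(\omega,W)^2\le\E\kappa(\omega,W)^2\le\frac3s\sum_i\sum_j\frac{\varphi_j(\omega_i)^2}{1+s\lambda_j}\le3r .
\end{equation}
Let $\cK$ be the integral operator on $L^2(\nu)$ with kernel $\kappa^\hi$. Its norm is $1/s$ times the norm of the Gram matrix of the variables $\varphi_j(W_i)$ with $\sigma\lambda_j>1$. Hence $\|\cK\|\le2\sigma/s=1/50$.

\medskip\noindent\emph{Step 2: exponential moments.}
We use a product of symmetric operators, as in the moving-target bound of \cite{OP}. Let $V_i(x)=1\{x=\omega_i\}/(2rs\,\pi(x))$. By \eqref{eq:point}, $V_i\le1$, so $e^{V_i}\le1+2V_i$. If $\|f\|_\pi=1$ and $g=P^{1/2}f$, then \eqref{eq:point} also gives
\[
\langle g,e^{V_i}g\rangle_\pi\le\|g\|_\pi^2+\frac{g(\omega_i)^2}{rs}\le\langle f,Pf\rangle_\pi+\frac1s+\langle f,Lf\rangle_\pi=1+\frac1s .
\]
Thus $\|P^{1/2}e^{V_i}P^{1/2}\|\le1+1/s$ on $L^2(\pi)$. Since $P^{1/2}1=1$,
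\[
\E e^{\kappa(\omega,W)/(2r)}=\Big\langle1,\prod_{i=0}^{s-1}\big(P^{1/2}e^{V_i}P^{1/2}\big)1\Big\rangle_\pi\le e .
\]
It follows that $\|\kappa(\omega,W)\|_p$ and $\|\kappa^\hi(\omega,W)\|_p$ are at most $Cpr$.

\medskip\noindent\emph{Step 3: the diagonal.}
Taking a maximum over $n$ variables costs a factor of at most $n^{1/p}\le e$ in $\|\cdot\|_p$. Condition on $X_a$ and apply Rosenthal's inequality to $\sum_{b\ne a}(\kappa(X_a,X_b)-1)$, using Steps 1 and 2. This proves the first claim of the proposition. By \eqref{eq:entries}, the diagonal part of $Z$ has $\|\cdot\|_p$ norm at most $C\chi$.

\medskip\noindent\emph{Step 4: the off-diagonal part.}
This part is four times the average, over a uniform subset $\mathcal S\subset\{1,\dots,n\}$, of the $\mathcal S\times\mathcal S^c$ block of $Z$. Each such block has the law of a submatrix of
\[
B=\big[\kappa^\hi(X_a,X_b')/n\big]_{a,b\le n},
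\]
where $X'$ is an independent copy of $X$. It suffices to prove $\|B\|_p\le1/50+C\chi$.

Let $V$ have rows $\kappa^\hi(\cdot,X_b')/\sqrt n\in L^2(\nu)$. These rows are independent, they have length at most $\sqrt{3r/n}$, and $\E V^TV=\cK^2$. Lemma~\ref{lem:rud}(ii) gives $\|V\|_p\le1/50+C\sqrt{pr/n}$.

Given $X'$, the rows of $B$ are independent and $\E[B^TB\mid X']=VV^T$. Another application of the lemma gives $\|B\|_p\le\|V\|_p+C\sqrt p\,\|\alpha\|_p$, where $\alpha$ is the largest length of a row of $B$.

Finally, given $X_a$, the entries of row $a$ are independent. The same lemma in dimension one, with \eqref{eq:second} and Step 2, gives $\|\alpha\|_p\le C\sqrt{r/n}+Cp^{3/2}r/n$. These three bounds prove the claim. \qed

\subsection{Proof of Theorem~\ref{thm:heat}}\label{app:heat}
Write $U_i=U_i^\theta$, $D=D_\theta$ and $\zeta=\sqrt{r(\theta)/n}$. Since $t/(100p)\le\theta\le t$, we have $r(\theta)\le100p\,r(t)$. It is therefore enough to prove the norm bounds with $Cp^2\zeta$ in place of $\eta$. By choosing the constant in the theorem large, we may assume that $p^2\zeta$ is small. In particular, $n$ is large and $100\theta$ is admissible.

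We cannot take union bounds over time, because $t$ is not bounded in terms of $n$. Instead we use the following consequence of Markov's inequality. Let $0\le Z_i\le n^2$ and $\Prob(Z_i>z)\le n^{-A}$ for each $i$, and let $c_i\ge0$ be deterministic with sum at most $2$. Then
\begin{equation}\label{eq:avg}
\Prob\Big(\sum_ic_iZ_i>2z+\frac1n\Big)\le2n^{3-A}.
\end{equation}

Define the defect $\Delta_{i,j}=M_{i,j}U_i-U_jD^{j-i}$. Always $\|\Delta_{i,j}\|\le2\sqrt n$.

\medskip\noindent\emph{Step 1: two bounds from independent paths.}
For $u\ge0$ let $\Xi=U_0(Y)-U_u(Y)D^u$. Its rows are independent copies of $\xi^T/\sqrt n$, where
\[
\xi=\Phi^\theta(Y_1(0))-D^u\Phi^\theta(Y_1(u)).
\]
We have $|\xi|^2\le8r(\theta)$ and $\E\xi\xi^T=I-D^{2u}\preceq(2u/\theta)I$. Since $Y(0)=X(0)$, \eqref{eq:conj} gives $\Delta_{0,u}=\E[\Gamma_u\Xi\mid X]$. Jensen's inequality and Lemma~\ref{lem:rud}(ii) yield
\begin{equation}\label{eq:crude}
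\|\Delta_{0,u}\|_p\le\|\Xi\|_p\le\sqrt{2u/\theta}+C\sqrt p\,\zeta .
\end{equation}

Now let $i\ge u$, let $s$ be admissible, and put $\sigma=s/100$. Then $2p\,r(\sigma)\le n$. So $\|U_i^\sigma\|\le\sqrt n$ always, and $\|U_i^\sigma\|_p\le C$ by Lemma~\ref{lem:rud}(ii). Given $X$, the matrix $\Gamma_u\Xi$ depends only on $\Pi_0,\dots,\Pi_u$. Using $A_u\Delta_{0,u}=\Delta_{0,u}$, we get
\[
(U_i^\sigma)^TM_{u,i}\Delta_{0,u}=\E\big[U_i^\sigma(Y)^T\Xi\mid X\big].
\]
By reversibility and the Markov property, $\E[\xi\mid Y_1(u),Y_1(i)]=0$. Hence $U_i^\sigma(Y)^T\Xi$ has mean zero. Lemma~\ref{lem:rud}(i) and \eqref{eq:crude} give
\begin{equation}\label{eq:fine}
\|(U_i^\sigma)^TM_{u,i}\Delta_{0,u}\|_p\le C\sqrt p\,\Big(\sqrt{\frac{u\,r(\sigma)}{\theta n}}+\zeta\Big).
\end{equation}

\medskip\noindent\emph{Step 2: low modes follow the heat flow.}
We show that for each $0\le j\le t$,
\begin{equation}\label{eq:defect}
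\Prob\big(\|\Delta_{0,j}\|>Cp^2\zeta\big)\le n^{-95}.
\end{equation}
Put $\tau_l=\lfloor j/2^l\rfloor$ and $j_l=j-\tau_l$. Let $s_l=1+\lfloor\tau_{l+1}/p\rfloor$ and $\sigma_l=s_l/100\le\theta$. By \eqref{eq:mono},
\begin{equation}\label{eq:scales}
\tau_l\le2(\tau_{l+1}+1)\le200p\,\sigma_l,\qquad\text{hence}\qquad \frac{\tau_l\,r(\sigma_l)}{\theta n}\le200p\,\zeta^2 .
\end{equation}
Let $l_*$ be the first $l\ge0$ for which $l\ge\log_2n$ or $s_l$ is not admissible. Telescoping gives
\[
\Delta_{0,j}=\sum_{l<l_*}M_{j_{l+1},\,j}\,\Delta_{j_l,\,j_{l+1}}D^{j_l}+\Delta_{j_{l_*},\,j}D^{j_{l_*}} .
\]

For a term with $l<l_*$, apply Proposition~\ref{prop:damp} on $[j_{l+1},j]$ to the matrix $\Delta_{j_l,j_{l+1}}$. By stationarity, \eqref{eq:fine} and \eqref{eq:scales}, each product of norms in the resulting sum is at most $Cp\zeta$, except with probability $2n^{-100}$. Each is always at most $n^2$. By \eqref{eq:avg}, the term has norm at most $Cp\zeta$, except with probability $5n^{-97}$.

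For the last term there are two cases. If $l_*\ge\log_2n$, then $\tau_{l_*}/\theta\le100p/n\le100p\,\zeta^2$. Otherwise $r(\sigma_{l_*})\ge r(s_{l_*})>n/(C_0p^2)$, and \eqref{eq:scales} gives $\tau_{l_*}/\theta\le Cp^3\zeta^2$. In both cases \eqref{eq:crude} bounds the term by $Cp^{3/2}\zeta$, except with probability $n^{-100}$. Summing the $O(\log n)$ terms proves \eqref{eq:defect}.

\medskip\noindent\emph{Step 3: all other directions are damped.}
By Lemma~\ref{lem:rud}, for each $i$,
\begin{equation}\label{eq:gram}
\|U_i^TU_i-I\|\le C\sqrt p\,\zeta\le1\qquad\text{except with probability }n^{-100}.
\end{equation}
Reversing time on $[0,i]$ preserves the law of the walks and transposes $M_{0,i}$. So \eqref{eq:defect} also holds for $U_i^TM_{0,i}-D^iU_0^T$. Now take $\Xi=I-U_0U_0^T$. Its norm is always at most $n$, and it is at most $1$ under \eqref{eq:gram}. We have
\[
U_i^TM_{0,i}\Xi=(U_i^TM_{0,i}-D^iU_0^T)\,\Xi+D^i(I-U_0^TU_0)U_0^T .
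\]
Thus $\|U_i\|\,\|U_i^TM_{0,i}\Xi\|\le Cp^2\zeta$ except with probability $n^{-94}$, and this product is always at most $n^2$. Proposition~\ref{prop:damp} with $\tau=t$, together with \eqref{eq:avg}, gives $\|M_{0,t}\Xi\|\le Cp^2\zeta$ except with probability $n^{-90}$. Since
\[
M_{0,t}-U_tD^tU_0^T=M_{0,t}\Xi+\Delta_{0,t}U_0^T,
\]
this bound, \eqref{eq:defect} and \eqref{eq:gram} prove \eqref{eq:lowrank}.

\medskip\noindent\emph{Step 4: removing the cutoff.}
If $t<p$, then $\theta=1/100$ and no mode is omitted. If $t\ge p$, then $t/\theta\ge50p$, and \eqref{eq:tail} gives
\[
\sum_{j:\,\theta\lambda_j>1}\mu_j^t\varphi_j(x)^2\le(1+50p)e^{-50p}r(t)\le n^{-2}.
\]
By Cauchy--Schwarz, every entry of $U_tD^tU_0^T$ is then within $n^{-3}$ of the corresponding entry of the heat kernel matrix in \eqref{eq:heat}. This proves \eqref{eq:heat}. \qed

\section{Proof of Theorem~\ref{thm:reloc}}\label{app:reloc}
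Here let $p=\lceil10\ell\rceil$. The hypothesis on $n$ gives $m\le n$ and $H\le\ell^5(n+R_k)+1\le e^p$. Let $U$ have rows $\Phi^\sigma(o_a)^T/\sqrt n$, with $\sigma=1/(10\ell\lambda_k)$. It has between $k$ and $J$ columns, and Lemma~\ref{lem:rud} gives
\begin{equation}\label{eq:r1}
\|U^TU-I\|_p\le C\sqrt{pJ/n}.
\end{equation}

Let $K^{(1)},\dots,K^{(H)}$ be the collision matrices of one phase. Given the anchors, they are independent. Their common conditional mean $\bar K$ has off-diagonal entries $g(o_a,o_b)/n$, where
\[
g(x,y)=\sum_jd_j\varphi_j(x)\varphi_j(y),\qquad d_j=\frac1t\sum_{i=t}^{2t-1}\mu_j^{2i}.
\]
By \eqref{eq:tail}, the modes omitted from $U$ contribute at most $1/n$ to $|g|$. Accounting also for the zero diagonal of $\bar K$, we obtain
\begin{equation}\label{eq:r2}
\|\bar K-U\diag(d_j)U^T\|\le2J/n .
\end{equation}
Moreover $0\le g\le2J$, and $g(x,\cdot)$ has $\pi$-mean one. By Rosenthal's inequality, the largest row sum of $\bar K$ has $\|\cdot\|_p$ norm at most $C$.

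Let $\alpha$ be the largest row sum among all the $K^{(i)}$, and let $\alpha'$ be the largest row sum of $\hat K$. Without conditioning on the anchors, each excursion consists of independent stationary walks. So Proposition~\ref{prop:coll} and $H^{1/p}\le e$ give
\[
\|\alpha\|_p\le Cp^2(1+R_k/n).
\]
Condition on the anchors and fix a row. Apply Lemma~\ref{lem:rud}(ii) in dimension one, with exponent $2p$, to the square roots of its sums in the $H$ matrices. Taking the maximum over rows gives $\|\alpha'\|_p\le C+Cp\|\alpha\|_p/H\le C$.

The matrices $K^{(i)}$ are symmetric with nonnegative entries. Bounding row sums therefore gives $\|\sum_i(K^{(i)})^2\|\le H\alpha\alpha'$. Conditional symmetrization, \eqref{eq:khin} and Cauchy--Schwarz now yield
\begin{equation}\label{eq:r3}
\|\hat K-\bar K\|_p\le C\sqrt{p\,\|\alpha\|_p\|\alpha'\|_p/H}\le C\sqrt{p^3(1+R_k/n)/H}.
\end{equation}

The right sides of \eqref{eq:r1}--\eqref{eq:r3} are at most $\eta=CC_1^{-1/2}\eps\delta/\ell$. Complete the polar factor of $U$ to an orthogonal matrix $O$, and let $\Lambda$ be the diagonal matrix of the retained $d_j$, padded with zeros. With probability at least $1-(m+1)e^{-p}\ge1-n^{-8}$, every phase satisfies $\|O^T\hat KO-\Lambda\|\le C\eta$.

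For large $C_1$, the quantity $\eta m+n^{-3}$ is a small multiple of $\eps$. Also $d_k\ge\mu_k^{4t}\ge4^{-8}$. If $\lambda_l-\lambda_{l'}>\delta\lambda_k$, then
\[
(d_l/d_{l'})^m\le(\mu_l/\mu_{l'})^{2tm}<e^{-2m\delta}\le n^{-10}.
\]
Lemma~\ref{lem:flow} now gives (i) and (ii), exactly as in the proof of Theorem~\ref{thm:main}. The number of steps is at most $2t\,nHm$, which is the stated bound. \qed

\end{document}
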